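# A short proof of the Edo–Poloni theorem on wild limits of tame automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edo and Poloni showed that certain wild automorphisms of $\mathbb C^3$ are limits of tame ones. Their proof, and Kuroda's shorter one, start from an explicit expression with poles in the parameter, show that the poles cancel, and identify the limit. We start from the limit instead. The problem becomes a single linear equation, which is solvable by a short induction on monomials.

## 1. Introduction

Let $\mathrm{GA}_3(\mathbb C)$ be the group of polynomial automorphisms of $\mathbb C^3$. Its *tame* subgroup $\mathrm{TA}_3(\mathbb C)$ is generated by the affine and the triangular automorphisms, and the remaining automorphisms are *wild*. A subset of $\mathrm{GA}_3(\mathbb C)$ is *closed* if, for every $d$, it meets the variety of automorphisms of degree at most $d$ in a Zariski closed set.

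If $L$ is a locally nilpotent derivation and $L(h)=0$, then $\exp(hL)=\sum_k h^kL^k/k!$ is a ring automorphism that fixes $\ker L$. We identify it with the triple formed by the images of $x,y,z$.

For integers $m,n\ge1$ and $\lambda\in\mathbb C^*$, put
$$D=z\,\partial_y-(m+1)y^m\,\partial_x,\qquad \Delta=xz+y^{m+1}.$$
The derivation $D$ is locally nilpotent and kills $z$ and $\Delta$. It therefore gives an automorphism
$$\varphi_\lambda=\exp(\lambda z^{n-1}\Delta D)=\Big(x-\sum_{k=1}^{m+1}\binom{m+1}{k}\lambda^k\Delta^ky^{m+1-k}z^{nk-1},\ \ y+\lambda z^n\Delta,\ \ z\Big).$$

**Theorem** (Edo–Poloni [EP, Theorem 4.2]). *Let $m\ge 1$, $n=2m+1$ and $\lambda\in\mathbb C^*$. Then $\varphi_\lambda$ is wild and lies in the closure of $\mathrm{TA}_3(\mathbb C)$. In particular, $\mathrm{TA}_3(\mathbb C)$ is not closed in $\mathrm{GA}_3(\mathbb C)$.*

As in [EP], we show more precisely that $\varphi_\lambda$ is the value at $t=0$ of an automorphism over $\mathbb C[t]$ whose other values are all tame.

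### Earlier proofs

Edo and Poloni [EP] use the truncated binomial series of $(1+U)^{m+1/2}$ to write down a tame automorphism over $\mathbb C[t,t^{-1}]$. They check by congruences that the poles cancel in each component, and prove that the limit is invertible. They then rescale and correct the limit to obtain $\varphi_\lambda$.

The simplest earlier proof I know is Kuroda's [K]. He introduced the derivation $E=D+t\,\partial_z$ and observed that, if $E(h)=0$, then $\exp(hE)$ is tame at every $t\neq0$. This isolates the real difficulty:

> $(\ast)$ Find $h\in\mathbb C[t,x,y,z]$ with $E(h)=0$ and $h|_{t=0}=\lambda z^{2m}\Delta$.

To solve $(\ast)$, Kuroda computes the invariants
$$u=y-\frac{z^2}{2t},\qquad v=x+\sum_{i=0}^m c_i\,t^{-i-1}z^{2i+1}y^{m-i},$$
where $c_0=m+1$ and $(2i+1)c_i=-(m-i+1)c_{i-1}$. He forms the combination
$$\tfrac12c_mt^m\big((2u)^{2m+1}+t(v/c_m)^2\big)$$
and determines the shape of its expansion. He then excludes a pole at $t=0$ by contradiction, and finally identifies the value there.

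### What is new

The new part is the solution of $(\ast)$, in Steps 1 and 2 below. We look for $h$ in the form $\lambda z^{2m}\Delta-tq$ with $q$ a polynomial, so there are no poles to cancel and no limit to identify. The condition on $q$ is linear. Induction on the exponent of $z$ reduces its solvability to the identity $E(x^2)=-2(m+1)xy^m$. No series, coefficient recursion or special combination of invariants is needed.

The derivation $E$ and the idea of Step 3 are Kuroda's, and we prove that step in full. Section 2 uses no outside results. For wildness, both earlier proofs quote criteria that rest on the Shestakov–Umirbaev theory. For completeness, Section 3 gives the standard deduction from the Shestakov–Umirbaev theorem itself.

## 2. The automorphism $\varphi_\lambda$ is a limit of tame automorphisms

Let $n=2m+1$. Consider the derivation $E=D+t\,\partial_z$ of $\mathbb C[t,x,y,z]$:
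$$E(x)=-(m+1)y^m,\qquad E(y)=z,\qquad E(z)=t,\qquad E(t)=0.$$
Give $x,y,z,t$ the weights $2m+1,\,2,\,1,\,0$. Then $E$ lowers weights by one, so it is locally nilpotent.

**Step 1. Every monomial $x^ay^bz^c$ of weight $4m+1$ lies in the image of $E$.**

The image of $E$ is a $\mathbb C[t]$-module. We use induction on $c$.

If $c=0$, then $(2m+1)a+2b=4m+1$. So $a$ is odd and less than $2$, and the monomial is $xy^m$. It lies in the image because
$$E(x^2)=-2(m+1)\,xy^m .$$

If $c>0$, then
$$E(x^ay^{b+1}z^{c-1})=(b+1)\,x^ay^bz^c+(\text{terms of weight }4m+1\text{ and of degree}<c\text{ in }z).$$
The terms in parentheses lie in the image by induction. Hence so does $x^ay^bz^c$.

**Step 2. Solution of $(\ast)$.**

The polynomial $h_0=\lambda z^{2m}\Delta$ is homogeneous of weight $4m+2$, so $\partial_zh_0$ is homogeneous of weight $4m+1$. By Step 1, $\partial_zh_0=E(q)$ for some $q\in\mathbb C[t,x,y,z]$. Put $h=h_0-tq$. Since $D(h_0)=0$,
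$$E(h)=t\,\partial_zh_0-t\,E(q)=0.$$

Thus $\sigma=\exp(hE)$ is an automorphism over $\mathbb C[t]$. Write $E_\alpha,h_\alpha,\sigma_\alpha$ for the specializations at $t=\alpha\in\mathbb C$. Then $\sigma_0=\exp(h_0D)=\varphi_\lambda$.

**Step 3. For $\alpha\ne0$, the automorphism $\sigma_\alpha$ is tame.**

Put
$$u=y-\frac{z^2}{2\alpha},\qquad v=x+\frac{m+1}{\alpha}\int_0^z\Big(u+\frac{s^2}{2\alpha}\Big)^m ds .$$
Then $\tau=(v,u,z)$ is a triangular automorphism. We have $E_\alpha(z)=\alpha$ and $E_\alpha(u)=0$, and hence
$$E_\alpha(v)=-(m+1)y^m+(m+1)\Big(u+\frac{z^2}{2\alpha}\Big)^m=0.$$
So in the coordinates $(v,u,z)$ the derivation $E_\alpha$ is $\alpha\,\partial_z$. Since $E_\alpha(h_\alpha)=0$, we have $h_\alpha=H(v,u)$ for some polynomial $H$. Therefore $\exp(h_\alpha E_\alpha)$ fixes $v$ and $u$ and sends $z$ to $z+\alpha H(v,u)$. As a map of $\mathbb C^3$,
$$\sigma_\alpha=\tau^{-1}\circ\big(x,\ y,\ z+\alpha H(x,y)\big)\circ\tau ,$$
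which is tame.

**Conclusion.** The components of $\sigma$ lie in $\mathbb C[t,x,y,z]$. Hence $\alpha\mapsto\sigma_\alpha$ is a morphism from $\mathbb C$ to the variety of automorphisms of degree at most $d$, for some $d$. The preimage of the closure of $\mathrm{TA}_3(\mathbb C)$ is Zariski closed and contains $\mathbb C^*$, so it contains $0$. Thus $\varphi_\lambda=\sigma_0$ lies in that closure. $\qquad\blacksquare$

## 3. The automorphism $\varphi_\lambda$ is wild

This section applies to all $m,n\ge1$. Put $R=\mathbb C[z]$. Let $A$ be the group of affine automorphisms of the plane over $R$. Let $B$ be the group of maps $(ax+p(y),\,by+c)$ with $a,b\in\mathbb C^*$, $c\in R$ and $p\in R[y]$. Let $\mathrm{TA}_2(R)$ be the group generated by $A$ and $B$. We quote one result.

**Theorem** (Shestakov–Umirbaev [SU]). *If $(f,g,z)\in\mathrm{TA}_3(\mathbb C)$, then $(f,g)\in\mathrm{TA}_2(R)$.*

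For $f\in R[x,y]$, let $\deg f$ be its total degree in $x,y$, and let $\bar f$ be its homogeneous part of that degree. The following test is classical; compare [N] and [F].

**Lemma.** *If $(f,g)\in\mathrm{TA}_2(R)$ and $\deg f>\deg g$, then $\bar f=r\,\bar g^{\,k}$ for some $r\in R$ and $k\ge2$.*

*Proof.* Write $(f,g)$ as a shortest word in elements of $A\cup B$. Since $(f,g)$ is not affine, the letters lie alternately in $A\setminus B$ and $B\setminus A$. Apply them one at a time, starting from $(x,y)$, and call the current pair $(F,G)$.

- A letter of $B\setminus A$ has $k=\deg p\ge2$. If it is applied to a pair with $\deg F\le\deg G$, the top term of $p(G)$ dominates. The new pair then satisfies $\bar F\in R\,\bar G^{\,k}$ and $\deg F>\deg G$.
- A letter of $A\setminus B$ puts a nonzero $R$-multiple of $F$ into the second component. If it is applied to $(x,y)$ or to a pair with $\deg F>\deg G$, the new pair satisfies $\deg F\le\deg G$.

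By induction, these two cases cover every step. Since $\deg f>\deg g$, the last step is of the first kind. $\qquad\blacksquare$

Now write $\varphi_\lambda=(f,g,z)$. Then $g=y+\lambda z^n\Delta$, so $\deg g=\deg\Delta=m+1\geq 2$. Since $\varphi_\lambda$ fixes $\Delta$, we have $zf+g^{m+1}=\Delta$. Hence
$$z\bar f=-\bar g^{\,m+1},$$
and in particular $\deg f>\deg g$.

If $\varphi_\lambda$ were tame, the Shestakov–Umirbaev theorem and the Lemma would give $\bar f=r\bar g^{\,k}$ with $r\in\mathbb C[z]$. Comparing degrees gives $k=m+1$, and so $zr=-1$, which is impossible. Thus $\varphi_\lambda$ is wild, and the Edo–Poloni theorem is proved. $\qquad\blacksquare$

## 4. Remarks

**An example.** The proof never needs the value of $q$, but Step 1 computes it. For $m=\lambda=1$ we have $\partial_zh_0=3xz^2+2y^2z$, and
$$E(xyz)=xz^2-2y^2z+txy,\qquad E(y^3)=3y^2z,\qquad E(x^2)=-4xy .$$
So $q=3xyz+\tfrac83y^3+\tfrac34tx^2$, and we recover Kuroda's invariant
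$$h=z^2(xz+y^2)-3txyz-\tfrac83ty^3-\tfrac34t^2x^2 .$$

**Where $n=2m+1$ comes from.** For any $n$, the polynomial $\partial_z(z^{n-1}\Delta)$ has weight $2m+n$. Modulo the image of $E$, the induction step reduces it to monomials of that weight in $x$ and $y$ alone. The condition $n=2m+1$ says exactly that this is the weight of $E(x^2)$.

**Larger exponents.** Since $E(z^2-2ty)=0$, we may replace $h$ by $(z^2-2ty)^jh$ for any $j\ge0$. The same proof then gives the theorem for every odd $n\ge2m+1$.
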